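\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rmi}{{\rm i}}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The optimal exponent for reducibility]{The optimal exponent for reducibility of the 1-d Schr\"odinger equation with unbounded oscillatory perturbations}
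\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
\rmi\partial_t\psi=-\partial_x^2\psi+V(x)\psi+\e\la x\ra^\mu W(\nu x,\omega t)\psi,\qquad x\in\R,
\]
where $V$ grows like $|x|^{2\ell}$, $\ell>1$. Liang and Wang proved reducibility for odd $W$, Diophantine $\nu$ and $\mu<\min\{\ell-\frac23,\frac12(\sqrt{4\ell^2-2\ell+1}-1)\}$. For every smooth $W$ and every $\nu$ we prove reducibility, for small $\e$ and most $\omega$, in the whole range $\mu\le2\ell-1$ and in all Sobolev spaces. The exponent is optimal in this class: if $\mu>2\ell-1$, a travelling wave carries a solution to infinity for every $\e>0$ and almost every $\omega$. With only the finite regularity assumed by Liang and Wang, we obtain $\mu<\ell-\frac12$.
\end{abstract}
\maketitle

\section{Introduction of the Main Results}
\subsection{Main results}
This paper concerns the reducibility of
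\begin{equation}\label{eq}
\rmi\partial_t\psi=\big(H_0+\e P(x,\omega t)\big)\psi,\qquad H_0=-\partial_x^2+V(x),\qquad x\in\R,
\end{equation}
where $\omega\in\Pi:=[0,1]^n$. The main example is
\begin{equation}\label{osc}
P(x,\phi)=\la x\ra^\mu W(\nu x,\phi),\qquad W:\T^d\times\T^n\to\R,\quad\nu\in\R^d,
\end{equation}
with $\la x\ra=\sqrt{1+x^2}$. Fix $\ell>1$ and $\mu\ge0$. We use the following conditions.

\smallskip\noindent
A1: $V\in C^\infty(\R)$, $V\ge1$, and $|V^{(k)}(x)|\le C_k\la x\ra^{2\ell-1}$ for all $k\ge1$. For some $c>0$, one has $xV'(x)\ge c|x|^{2\ell}$ when $|x|$ is large.

\smallskip\noindent
A2: $P\in C^\infty(\R\times\T^n)$ is real, and $|\partial_x^k\partial_\phi^\alpha P|\le C_{k,\alpha}\la x\ra^\mu$ for all $k,\alpha$.

\smallskip
The bound $V\ge1$ is only a normalization. In A2 the derivatives need not grow more slowly than $P$, so \eqref{osc} satisfies A2 for every smooth $W$ and every $\nu$.

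Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $H_0$ and $h_j$ its real normalized eigenfunctions. We write $a\asymp b$ if $a/b$ lies between two positive constants. Put $\iota=\frac{2\ell}{\ell+1}$ and $X_j=\lambda_j^{1/(2\ell)}$. Then $\lambda_j\asymp j^\iota$ and $X_j^{\ell+1}\asymp j$ (Lemma \ref{spec}). The space $\cH^s$ has the norm $\|u\|_s^2=\sum_jj^{2s}|\la u,h_j\ra|^2$, and $\|\cdot\|=\|\cdot\|_0$. Scalar products are linear in the first argument, and $\cS$ is the Schwartz space.

A \emph{solution} of \eqref{eq} is a weakly continuous $L^2$-valued function satisfying the equation in distributions. We call \eqref{eq} \emph{reducible in $L^2$} if there are a strongly continuous unitary family $\Psi(\phi)$, $\phi\in\T^n$, and a real diagonal operator $H_\infty=\diag\{\lambda_j^\infty\}$ such that
\begin{equation}\label{red}
\psi(t)=\Psi(\omega t)e^{-\rmi tH_\infty}u
\end{equation}
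is a solution for every $u\in L^2$.

\begin{Theorem}\label{main1}
Assume A1, A2 and $\mu\le2\ell-1$. For each small $\gamma>0$ there is $\e_*>0$ with the following property. For $0\le\e<\e_*$ there is a closed set $\Pi_*\subset\Pi$ with $\meas(\Pi\setminus\Pi_*)\le C_0\gamma$ such that \eqref{eq} is reducible in $L^2$ for all $\omega\in\Pi_*$. Here $C_0$ does not depend on $\gamma$ or $\e$.

More precisely, every solution has the form \eqref{red}, and:
\begin{enumerate}
\item $|\lambda_j^\infty-\lambda_j|\le C\e j^{\mu/(\ell+1)}$;
\item $\Psi(\phi)$ and $\Psi(\phi)^{-1}$ are bounded on every $\cH^s$, uniformly in $\phi$;
\item for each $r$ there is $s_r$ such that $\Psi\in C^r(\T^n;\cB(\cH^{s+s_r},\cH^s))$ for all $s$;
\item $\|\Psi(\phi)-I\|_{\cB(\cH^3,L^2)}\le C\e$.
\end{enumerate}
\end{Theorem}

In particular $\sup_t\|\psi(t)\|_s\le C_s\|\psi(0)\|_s$ for all $s$, with one threshold $\e_*$, and the Floquet operator has pure point spectrum.

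\begin{remark}
The closest earlier result is due to Liang and Wang \cite[Theorem 1.2]{LW}. They treat \eqref{osc} when
\begin{equation}\label{old}
\mu<\min\Big\{\ell-\tfrac23,\ \tfrac12\big(\sqrt{4\ell^2-2\ell+1}-1\big)\Big\}.
\end{equation}
In their theorem $V$ is even and has an expansion at infinity, $\nu$ is Diophantine, and $W(\varphi,\phi)$ is odd and finitely differentiable in $\varphi$ and analytic in $\phi$. Their potentials satisfy A1 after adding a constant. For the quartic oscillator, \eqref{old} reads $\mu<1.302\ldots$, while Theorem \ref{main1} allows $\mu\le3$. Before \cite{LW}, the known ranges were $\mu<\ell-1$ \cite{BG} and $\mu\le\ell-1$ \cite{LY}.
\end{remark}

\begin{remark}
For symbols, that is, when $|\partial_x^k\partial_\phi^\alpha P|\le C\la x\ra^{\mu-k}$, Bambusi \cite{BamII} obtained $\mu<\ell$, and Bambusi and Montalto \cite{BM} obtained $\mu<2\ell-1$. The symbol condition excludes oscillatory perturbations. Theorem \ref{main1} removes it and includes the endpoint. Certain polynomial perturbations of degree $2\ell$ are treated in \cite{BamI}.
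\end{remark}

The range in Theorem \ref{main1} cannot be enlarged.

\begin{Theorem}\label{main2}
Assume A1, and let $P(x,\phi)=-\la x\ra^\mu\cos(x-\phi_1)$ with $\mu>2\ell-1$. Then for every $\e>0$ and every $\omega$ with $\omega_1>0$, equation \eqref{eq} is not reducible in $L^2$. There are $T>0$ and a solution with $\psi(T)\in C_c^\infty(\R)$ and $\|\psi(t)\|\le1$ such that
\[
\int_{|x-\omega_1t|\le2}|\psi(t,x)|^2dx\ge\tfrac14\qquad(t\ge T).
\]
In particular $\int V|\psi(t)|^2dx\ge ct^{2\ell}$. The same conclusions hold for $\mu=2\ell-1$ if $\e$ is large.
\end{Theorem}

Theorem \ref{main1} asks for more regularity in $x$ than \cite{LW}. We also improve \eqref{old} with no additional regularity. Consider the condition

\smallskip\noindent
A3: $P=\la x\ra^\mu\sum_{k\in\Lambda}c_k(\phi)e^{\rmi kx}$ is real for real $\phi$. The set $\Lambda\subset\R\setminus\{0\}$ is countable, the $c_k$ are analytic in a common strip $|\Im\phi|<\rho$, and $\sum_k(1+|k|^{-1})\sup_{|\Im\phi|<\rho}|c_k|<\infty$.

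\smallskip
The hypotheses of \cite[Theorem 1.2]{LW} imply A3. Indeed, oddness removes the zero Fourier mode in $\varphi$. The mode $m\ne0$ is $O(|m|^{-\tau_1-d-1})$, where $\tau_1$ is the Diophantine exponent of $\nu$, and $|m\cdot\nu|^{-1}=O(|m|^{\tau_1})$.

\begin{Theorem}\label{main3}
Assume A1, A3 and $\mu<\ell-\frac12$. For small $\gamma>0$ and $0\le\e<\e_*(\gamma)$, equation \eqref{eq} is reducible in $L^2$ for all $\omega$ outside a set of measure $O(\gamma)$. The map $\Psi$ is the product of a unitary $U(\phi)$ and a diagonal unitary. The factor $U$ is analytic in $\cB(L^2)$ and satisfies $\|U-I\|_{\cB(L^2)}\le C\e^{2/3}$.
\end{Theorem}

\begin{remark}
The example in Theorem \ref{main2} has the form \eqref{osc}. It also belongs to the class of trigonometric perturbations in \cite[Theorem 1.8]{LW}, all of which satisfy A2. So $2\ell-1$ is the exact threshold for that class too. The example is not odd in $\varphi$, and we do not decide whether oddness can restore reducibility above $2\ell-1$. Nor do we reach $2\ell-1$ under A3 alone. In Theorem \ref{main1}, as in \cite{BM}, the transformation is shown to be close to the identity only with a loss of regularity.
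\end{remark}

Oscillatory perturbations of the harmonic oscillator, $\ell=1$, are studied in \cite{LL,XLWL}, and bounded ones in \cite{HW}. Growth of Sobolev norms over long times for semiclassical anharmonic oscillators is proved in \cite{HM}.

\subsection{A new family of quasimodes}
At energy $X^{2\ell}$ the restoring force at the turning points has size $X^{2\ell-1}$. If $\mu\le2\ell-1$ and $\e$ is small, the perturbation moves these points a bounded distance and creates no new ones. We use this to construct an approximate Floquet state for each energy level separately.

To prove that these states are complete, we also need them for truncated perturbations. Fix $\chi\in C_c^\infty((-4,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[-3,3]$. For $1\le R\le\infty$ put
\[
P_R=\chi(x/R)P,\qquad P_\infty=P,\qquad D=\omega\cdot\partial_\phi,\qquad\cK=-\rmi D+H_0+\e P_R.
\]
From now on $\partial^\alpha$ denotes a derivative in $(\phi,\omega)$.

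\begin{lemma}\label{quasi}
Assume A1, A2 and $\mu\le2\ell-1$. There is $\e_0>0$ such that, for $0\le\e\le\e_0$, $1\le R\le\infty$ and $j\ge1$, there are smooth maps $\psi_j:\T^n\times\Pi\to\cS$ and $E_j:\T^n\times\Pi\to\R$ with $\|\psi_j\|=1$ and the properties below. They hold for all $\alpha$ and $N$, with $C$ independent of $\e,R,i,j$.
\begin{itemize}
\item[(i)] $\|\partial^\alpha[(\cK-E_j)\psi_j]\|_N\le C\e j^{-N}$.
\item[(ii)] $\|\partial^\alpha(\psi_j-h_j)\|\le C\e j^{1+|\alpha|}$.
\item[(iii)] $|\partial^\alpha\la\psi_j,h_i\ra|\le C(i+j)^{-N}$ if $\lambda_i/\lambda_j\notin[\frac12,2]$.
\item[(iv)] $|\partial^\alpha(E_j-\lambda_j)|\le C\e X_j^\mu$ and $|\partial^\alpha(E_i-\lambda_i-E_j+\lambda_j)|\le C\e|\lambda_i-\lambda_j|$.
\item[(v)] If $R<\infty$, then $\sup_j\|(H_0-\lambda_j)\psi_j\|<\infty$. For each $j$, the pair $(\psi_j,E_j)$ is the same for all large $R$, including $R=\infty$.
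\end{itemize}
\end{lemma}

The construction is a time dependent version of Langer's change of variable and Olver's two-term expansion \cite{Olv}. We obtain the change of variable by Moser's homotopy method \cite{Mos}. Adiabatic expansions for Floquet operators with growing gaps go back to Howland \cite{How}. The plan of making the perturbation smoothing before applying KAM theory follows \cite{BBM,BamI}. Removing the diagonal time dependence only after the smoothing is an idea of \cite{BM}.

Theorems \ref{main2} and \ref{main3} rest on the next two lemmas. The first is a quantum version of the trapping of a classical particle by a travelling wave. The second sharpens the exponent of \cite[Lemma 1.12]{LW} for $\mu$ near $\ell-\frac12$.

\begin{lemma}\label{packet}
Under the hypotheses of Theorem \ref{main2}, there is for large $t$ a smooth function $g(t,x)$, supported in $|x-\omega_1t|\le2$, such that $\|g(t)\|=1$ and $\|(-\rmi\partial_t+H_0+\e P(\cdot,\omega t))g\|\le Ct^{-2}$.
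\end{lemma}

\begin{lemma}\label{integral}
Assume A1 and $\mu<\ell-\frac12$. There is $\beta$ with $0\le2\beta<\iota-1$ such that
\[
\Big|\int_\R\la x\ra^\mu e^{\rmi kx}h_ih_j\,dx\Big|\le C(1+|k|^{-1})(ij)^\beta\qquad(k\ne0,\ i,j\ge1).
\]
\end{lemma}

\section{A Reducibility Theorem}
In this section constants may depend on $\gamma$, except those in measure estimates.

\subsection{Setting}
Let $O\subset\Pi$ be a Borel set. For a function $f$ on $O$, let $|f|_O$ be its supremum norm plus its Lipschitz constant. We identify operators with their matrices in the basis $(h_j)$. If $M(\phi,\omega)$ has Fourier coefficients $\widehat M_{ij}(k)$, put
\[
|M|_s=\sum_{i,j\ge1}\sum_{k\in\Z^n}w^s|\widehat M_{ij}(k)|_O,\qquad w=i+j+|k|,\quad s\ge0.
\]
In a matrix product, the weight $w$ of each term is at most the sum of the weights of its factors. Hence
\begin{equation}\label{tame}
|M_1\cdots M_r|_s\le r^s\sum_{a=1}^r|M_a|_s\prod_{b\ne a}|M_b|_0.
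\end{equation}
If all the norms $|M|_s$ are finite, then $M\in C^\infty(\T^n;\cB(\cH^{-s},\cH^s))$ for every $s$.

A triple $(i,j,k)$ is \emph{trivial} if $i=j$ and $k=0$. A sequence $d_j:O\to\R$ is \emph{regular} if
\[
|d_i-\lambda_i-d_j+\lambda_j|_O\le\frac{|\lambda_i-\lambda_j|}{8\sqrt n}\qquad\text{for all }i,j.
\]
In that case the divisors $\Delta_{ijk}=\omega\cdot k+d_i-d_j$ satisfy $|\Delta_{ijk}|_O\le Cw^2$. We fix $\tau=n+3$.

\begin{lemma}\label{measure}
Let $(d_j)$ be regular, let $(i,j,k)$ be nontrivial, and let $0<a\le\frac14\inf_m(\lambda_{m+1}-\lambda_m)$. Then $\meas\{\omega\in O:|\Delta_{ijk}|<a\}\le Ca$.
\end{lemma}
\begin{proof}
We have $|d_i-d_j|\ge\frac12|\lambda_i-\lambda_j|$. If the set is nonempty, it follows that $|\lambda_i-\lambda_j|\le4\sqrt n|k|$. Thus $k\ne0$, and the Lipschitz constant of $d_i-d_j$ is at most $|k|/2$. On each line parallel to $k$, the difference quotients of $\Delta_{ijk}$ are therefore at least $|k|/2$. Apply Fubini's theorem.
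\end{proof}

\subsection{Iteration}
The KAM theorem we need is of a standard kind. We include its short proof.

\begin{Theorem}\label{kam}
Suppose that $d_j:O\to\R$ satisfy $|d_i-\lambda_i-d_j+\lambda_j|_O\le C\e|\lambda_i-\lambda_j|$. Let $M$ be Hermitian, with $|M|_s\le C_s\e$ for all $s$. For small $\gamma$ and $\e<\e_*(\gamma)$ there is a Borel set $O_*\subset O$ with $\meas(O\setminus O_*)\le C\gamma$ on which
\[
(-\rmi D+\diag\{d_j\}+M)U=U(-\rmi D+\diag\{\lambda_j^\infty\}).
\]
Here $U$ is unitary, $|U-I|_s\le C_s'\e$ for all $s$, and the $\lambda_j^\infty$ are real with $|\lambda_j^\infty-d_j|\le C\e$.
\end{Theorem}
\begin{proof}
Start from $d_j^0=d_j$ and $M_0=M$. At step $m$ we have a regular sequence $(d_j^m)$, the operator $\cK_m=-\rmi D+\diag\{d_j^m\}$, and a Hermitian $M_m$. Put $K_m=2^m$ and $\eta_m=|M_m|_0$. Remove all $\omega$ for which $|\Delta^m_{ijk}|<\gamma K_m^{-\tau}$ for some nontrivial triple with $w\le K_m$. By Lemma \ref{measure}, the measure removed is at most $C\gamma K_m^{n+2-\tau}=C\gamma2^{-m}$.

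Write $M_m=Z+M'+M''$. Here $Z$ contains the trivial triples, $M'$ the nontrivial ones with $w\le K_m$, and $M''$ the rest. Put $\widehat B_{ij}(k)=-\widehat M'_{ij}(k)/\Delta^m_{ijk}$ on the triples of $M'$, and zero elsewhere. Then $B=B_m$ is anti-Hermitian, $[\cK_m,B]=-M'$, and
\[
|B|_s\le CK_m^p|M_m|_s,\qquad p=2\tau+2.
\]
We obtain $e^{-B}(\cK_m+M_m)e^B=\cK_{m+1}+M_{m+1}$, where $\cK_{m+1}=\cK_m+Z$ and
\[
M_{m+1}=M''+(e^{-B}M_me^B-M_m)-\int_0^1(e^{-tB}M'e^{tB}-M')\,dt.
\]
If $|B|_0\le1$, then \eqref{tame} gives, for every $s$,
\begin{equation}\label{step}
\eta_{m+1}\le K_m^{-s}|M_m|_s+CK_m^p\eta_m^2,\qquad|M_{m+1}|_s\le(1+C_sK_m^p\eta_m)|M_m|_s.
\end{equation}

Let $\eta=|M_0|_{p+1}$ and $L=3\cdot2^{p+1}$. We claim that $\eta_m\le L\eta K_m^{-p-1}$ for all $m$ if $\e$ is small. Suppose this holds up to $m$. Then $K_l^p\eta_l\le L\eta2^{-l}$ for $l\le m$. So $|B_l|_0\le1$ and $|M_m|_{p+1}\le2\eta$. The sequence $(d_j^{m+1})$ is regular, because $|d_j^{m+1}-d_j|_O\le2L\eta$ and the gaps of $(\lambda_j)$ are bounded below. Now \eqref{step} gives
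\[
\eta_{m+1}\le(2\eta+CL^2\eta^2)K_m^{-p-1}\le L\eta K_{m+1}^{-p-1},
\]
which proves the claim.

With no further restriction on $\e$, \eqref{step} now yields $\sup_m|M_m|_s\le C_s\e$ and $\eta_{m+1}\le C_s\e2^{-ms}+C2^{-m}\eta_m$ for every $s$. Hence $\eta_m\le C_s\e2^{-ms}$ for every $s$. Since $|M_m|_s^2\le|M_m|_0|M_m|_{2s}$, we get $\sum_m|B_m|_s\le C_s\e$. By \eqref{tame}, $e^{B_0}\cdots e^{B_m}-I$ converges in all the norms $|\cdot|_s$, and the conjugation identity passes to the limit.
\end{proof}

\subsection{From the quasimodes to a basis}
Take the quasimodes of Lemma \ref{quasi}, and let $d_j(\omega)$ be the mean of $E_j$ over $\T^n$. By (iv) this sequence is regular for small $\e$. Put
\[
O_R=\{\omega\in\Pi:|\Delta_{ijk}|\ge\gamma w^{-\tau}\text{ for all nontrivial }(i,j,k)\}.
\]
Lemma \ref{measure} gives $\meas(\Pi\setminus O_R)\le C\gamma$, uniformly in $R$.

On $O_R$ let $\vartheta_j$ be the solution with zero mean of $D\vartheta_j=E_j-d_j$. By (iv), $|\partial_\phi^\alpha\vartheta_j|_{O_R}\le C\e j^2$. Define
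\[
\widetilde\psi_j=e^{-\rmi\vartheta_j}\psi_j,\qquad r_j=(\cK-d_j)\widetilde\psi_j=e^{-\rmi\vartheta_j}(\cK-E_j)\psi_j,
\]
and put
\[
\Phi h_j=\widetilde\psi_j,\qquad G_{ij}=\la\widetilde\psi_j,\widetilde\psi_i\ra,\qquad\Gamma_{ij}=\la r_j,\widetilde\psi_i\ra.
\]
By (i)--(iii), for every real $s$ and every $N$,
\begin{equation}\label{columns}
\|\partial_\phi^\alpha\widetilde\psi_j\|_s\le Cj^{s+a_\alpha},\qquad\|\partial_\phi^\alpha r_j\|_N\le C\e j^{-N},
\end{equation}
where $a_\alpha$ depends only on $\alpha$. The same bounds hold for the Lipschitz constants in $\omega$.

\begin{lemma}\label{gram}
On $O_R$ one has $|\Gamma|_s+|G-I|_s\le C_s\e$ for all $s$, uniformly in $R$. The operators $\Phi$ and $\Phi^*$ are bounded on every $\cH^s$, uniformly in $\phi$.
\end{lemma}
\begin{proof}
Pair $\cH^N$ with $\cH^{-N}$ in \eqref{columns}. Every $\phi$-derivative of $\Gamma_{ij}$ then has Lipschitz norm $O(\e(ij)^{-N})$ for all $N$, which bounds $|\Gamma|_s$. Since $H_0+\e P_R$ is symmetric,
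\[
(-\rmi D+d_i-d_j)G_{ij}=\Gamma_{ij}-\overline{\Gamma_{ji}}.
\]
Also $G_{jj}=1$. Dividing the Fourier coefficients by $\Delta_{ijk}$ gives $|G-I|_s\le C|\Gamma|_{s+2\tau+2}$.

Thus $\Phi$ is bounded on $L^2$ and $\Phi^*\Phi=G$. Split the indices into the blocks $2^a\le\lambda_j<2^{a+1}$. The part of $\Phi$ joining equal or adjacent blocks is bounded on every $\cH^s$, because the weights on such blocks are comparable. By (iii), all other entries are $O((i+j)^{-N})$. The same argument applies to $\Phi^*$.
\end{proof}

For small $\e$ we now have $\|\Phi u\|\ge\frac34\|u\|$. It remains to show that $\Phi$ is onto. This is where the truncation is used.

\begin{lemma}\label{complete}
Let $O$ be the set of $\omega$ that lie in $O_R$ for infinitely many integers $R$. Then $O\subset O_\infty$ and $\meas(\Pi\setminus O)\le C\gamma$. For $\omega\in O$ and $R=\infty$, the operator $\Phi(\phi)$ is invertible on $L^2$ for every $\phi$.
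\end{lemma}
\begin{proof}
Each condition defining $O_\infty$ involves only two indices, so the inclusion follows from (v). The measure bound follows from Fatou's lemma.

First let $R<\infty$ and $\omega\in O_R$. Let $\pi_J$ be the projection onto the span of $h_1,\dots,h_J$. By (v) and Lemma \ref{spec},
\[
\|(I-\pi_J)\Phi\pi_J\|^2\le\sum_{j\le J}\|(I-\pi_J)\psi_j\|^2\le C_R\sum_{j\le J}(\lambda_{J+1}-\lambda_j)^{-2}\le C_R'J^{2-2\iota}.
\]
For large $J$, all singular values of the $J\times J$ matrix $\pi_J\Phi\pi_J$ are therefore at least $\frac12$. Its adjoint has the same singular values. Hence every finite linear combination $f$ of the $h_i$ satisfies
\begin{equation}\label{frame}
\|\Phi^*f\|^2=\sum_j|\la f,\psi_j\ra|^2\ge\tfrac14\|f\|^2.
\end{equation}

Now fix $\omega\in O$ and let $R\to\infty$ through integers with $\omega\in O_R$. By (v), each term of the sum is eventually equal to its value for $R=\infty$. By (iii), the terms are at most $C_fj^{-2}$, uniformly in $R$. So \eqref{frame} holds for $R=\infty$, and by density it holds for all $f\in L^2$. Thus both $\Phi$ and $\Phi^*$ are bounded below.
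\end{proof}

\subsection{Proof of Main Theorems}
\begin{proof}[Proof of Theorem \ref{main1}]
Take $R=\infty$ and $\omega\in O$. By Lemma \ref{complete}, $\Phi_1=\Phi G^{-1/2}$ is unitary and $\Phi^{-1}=G^{-1}\Phi^*$. Put $\cK_0=-\rmi D+\diag\{d_j\}$. By \eqref{columns} and Lemma \ref{spec}(iii), we may compute on $C^\infty(\T^n;\cS)$. There $\cK\Phi=\Phi(\cK_0+G^{-1}\Gamma)$, so
\[
\cK\Phi_1=\Phi_1(\cK_0+M),\qquad M=G^{1/2}[\cK_0,G^{-1/2}]+G^{-1/2}\Gamma G^{-1/2}.
\]
The matrix $M$ is Hermitian because $\cK$ and $\cK_0$ are symmetric. The binomial series and \eqref{tame} give $|G^{\pm1/2}-I|_s\le C_s\e$. Since $|[\cK_0,B]|_s\le C|B|_{s+2}$, we get $|M|_s\le C_s\e$ for all $s$.

Apply Theorem \ref{kam} and put $\Psi=\Phi_1U$. Take for $\Pi_*$ a closed subset of $O_*$ with $\meas(O_*\setminus\Pi_*)\le\gamma$. Then $\cK\Psi h_j=\lambda_j^\infty\Psi h_j$. The functions $e^{-\rmi\lambda_j^\infty t}\Psi(\omega t)h_j$ are thus $\cS$-valued solutions, and they form an orthonormal basis at each time. Any solution has a constant scalar product with each of them. So the solutions are exactly the functions \eqref{red}.

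Statement (1) follows from (iv). Statements (2) and (3) follow from Lemma \ref{gram} and \eqref{columns}, because $G^{-1/2}U-I$ is $O(\e)$ in every norm $|\cdot|_s$. Statement (4) follows in the same way from $\|\widetilde\psi_j-h_j\|\le C\e j^2$. Strong continuity follows from (3) and unitarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $g$ be as in Lemma \ref{packet}. If $\psi$ is a solution with $\|\psi(t)\|\le1$, then $|\frac d{dt}\la\psi,g\ra|\le Ct^{-2}$. If moreover $\psi(T)=g(T)$ with $T$ large, then
\begin{equation}\label{follow}
|\la\psi(t),g(t)\ra|\ge\tfrac12\qquad(t\ge T).
\end{equation}
This gives the asserted lower bounds.

Such a solution exists. The equations with the bounded perturbations $P_R$ have unitary propagators. Their solutions with value $g(T)$ at time $T$ are equicontinuous in $t$ against each function in $C_c^\infty(\R)$. A weak subsequential limit as $R\to\infty$ is the required solution.

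If \eqref{eq} were reducible, we could take $\psi$ of the form \eqref{red}. Its orbit would be relatively compact in $L^2$. Since $g(t)$ tends weakly to zero, this contradicts \eqref{follow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the following result, \cite[Theorem 2.5]{LW}. Let $\lambda_j\asymp j^\iota$ and $|\lambda_i-\lambda_j|\ge c|i^\iota-j^\iota|$. Let the matrix $P(\phi)$ be real symmetric for real $\phi$. Suppose it is analytic on a strip, both in the norm $\sup_{i,j}(ij)^{-\beta}|P_{ij}|$ and in $\cB(L^2,\cH^{-\delta})$, where
\[
0\le2\beta<\iota-1,\qquad2\beta\le\delta<\iota-\beta-\tfrac12.
\]
Then, for $\e<\e_*(\gamma)$ and $\omega$ outside a set of measure $O(\gamma)$, an analytic unitary $U(\phi)$ with $\|U-I\|_{\cB(L^2)}\le C\e^{2/3}$ transforms \eqref{eq} into
\[
\rmi\dot u=\diag\{\lambda_j^\infty+m_j(\omega t)\}u.
\]
The $\lambda_j^\infty$ are real, and the $m_j$ are real analytic with zero mean.

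The first analyticity hypothesis follows from A3 and Lemma \ref{integral}. The second holds with $\delta=\iota/2$ by duality, since $\mu\le\ell$ and $\|\la x\ra^\ell u\|^2\le C\la H_0u,u\ra$. This $\delta$ is admissible because $2\beta<\iota-1<\iota/2$. Finally, almost every $\omega$ is Diophantine, and for such $\omega$ the diagonal unitary $\diag\{e^{-\rmi D^{-1}m_j}\}$ removes the $m_j$.
\end{proof}

\section{Estimates on quasimodes and eigenfunctions}
\subsection{Langer's change of variable with parameters}
We treat the energy as a continuous parameter. For $X\ge X_*$ put
\[
\lambda=X^{2\ell},\qquad F=X^{2\ell-1},\qquad\delta=2\ell-2>0,\qquad\theta=\e\,\frac{\min\{R,X\}^\mu}F\le\e.
\]
We shall increase $X_*$ and decrease $\e_0$ finitely many times. Fix $A\ge2$ such that $V(x)\ge2X^{2\ell}$ whenever $X\ge1$ and $|x|\ge AX$. Primes denote derivatives in $x$.

Consider smooth functions of $(x,X,\phi,\omega)$ on $|x|\le6AX$, which may also depend on $\e$ and $R$. We write $f\in S^m$ if $f$ and each of its derivatives in $(x,X,\phi,\omega)$ are $O(X^m)$, uniformly in $\e$ and $R$. We write $f\in\theta S^m$ if they are $O(\theta X^m)$. Differentiation preserves the order, orders add under multiplication, and $\int_0^x$ raises the order by one. Substituting for $x$ a function whose first derivatives lie in $S^0$ preserves the order.

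We shall compose finitely many maps of the form $x+O(1)$. Each shortens the interval of definition by a bounded amount, so everything remains defined on $|x|\le5AX$.

Put $Q_0=(\lambda-V)/F$. By A1, $Q_0\in S^1$ and its first derivatives lie in $S^0$. By A2, $\e P_R/F\in\theta S^0$.

\begin{lemma}\label{transport}
Let $Q$ be real, with $Q-Q_0\in S^0$ and $|Q'-Q_0'|\le C\e$. For every $m$ and every $f\in\theta S^m$ there are $b,[f]\in\theta S^m$, with $[f]$ independent of $x$, such that
\[
2Qb'+Q'b=f-[f].
\]
They are real if $f$ is real. The required bounds on $\e_0$ and $X_*$ depend only on the bounds for $Q$. Further parameters may be included among the variables.
\end{lemma}
\begin{proof}
Choose $c_0>0$ such that $V\le\lambda/2$ on $|x|\le c_0X$. There $Q\asymp X$. By A1, $\mp Q'\asymp1$ for $\pm x\ge c_0X$, and $Q(\pm AX)<0$. So $Q$ has exactly two zeros $x_\pm$, and $\pm x_\pm\asymp X$. Implicit differentiation shows that the first derivatives of $x_\pm$ lie in $S^0$.

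For $x\ge0$ put $\xi_s=x_++s(x-x_+)$ and write
\[
Q=(x_+-x)g,\qquad g(x)=-\int_0^1Q'(\xi_s)\,ds.
\]
Then $g\in S^0$. Moreover $g\asymp1$. For $x\ge c_0X$ this follows from the integral. For $0\le x\le c_0X$ it follows from $Q\asymp X$, $x_+\le AX$ and the boundedness of $g$. Hence $g^{-1/2}\in S^0$, and
\[
\int_0^{x_+}fQ^{-1/2}dx=x_+^{1/2}\int_0^1s^{-1/2}(fg^{-1/2})\big((1-s)x_+\big)\,ds\in\theta S^{m+1/2}.
\]
With $1$ in place of $f$, this integral belongs to $S^{1/2}$ and is $\asymp X^{1/2}$. The same holds on $[x_-,0]$. Therefore
\[
[f]:=\int_{x_-}^{x_+}fQ^{-1/2}dx\Big/\int_{x_-}^{x_+}Q^{-1/2}dx\in\theta S^m.
\]

For $x\ge0$ define
\[
b(x)=-\tfrac12g(x)^{-1/2}\int_0^1s^{-1/2}\big((f-[f])g^{-1/2}\big)(\xi_s)\,ds.
\]
This function is smooth across $x_+$ and lies in $\theta S^m$. It solves the equation, because
\[
|Q|^{1/2}b=\tfrac12\int_{x_+}^x\operatorname{sgn}(Q)\,|Q|^{-1/2}(f-[f]).
\]
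For $x\le0$ use $x_-$ in the same way. By the choice of $[f]$, the integrals from $x_+$ and from $x_-$ agree on $(x_-,x_+)$. So the two definitions join smoothly.
\end{proof}

\begin{lemma}\label{moser}
Let $Q\in Q_0+\theta S^0$ and $f\in\theta S^m$ be real, with $m\le0$. There are real $z\in x+\theta S^m$ and $e\in\theta S^m$, with $e$ independent of $x$, such that
\[
(z')^2Q(z)=Q-f+e.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{transport} to $Q-sf+\zeta$, with the further parameters $s\in[0,1]$ and $\zeta\in[-1,1]$. This gives $b_{s,\zeta}$ and $[f]_{s,\zeta}$ in $\theta S^m$. Solve
\[
\frac{d\zeta}{ds}=[f]_{s,\zeta},\qquad\zeta(0)=0.
\]
For small $\e$ the solution stays in $[-1,1]$. Differentiating the equation and using Gronwall's inequality gives $\zeta(s)\in\theta S^m$.

Put $Q^s=Q-sf+\zeta(s)$ and $b_s=b_{s,\zeta(s)}$. Then
\[
\partial_sQ^s+2Q^sb_s'+(Q^s)'b_s=0.
\]
Let $Y_s$ be the flow of $b_s$, with $Y_0(x)=x$. The last identity says that $(Y_s')^2Q^s(Y_s)$ does not depend on $s$. Take $z=Y_1^{-1}$ and $e=\zeta(1)$. Gronwall's inequality for the backward flow and its derivatives gives $z-x\in\theta S^m$.
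\end{proof}

\subsection{Proof of Lemma \ref{quasi}: Part 1}
We first construct an approximate solution on $|x|\le5AX$.

\subsubsection{The change of variable and the phase}
For real $y\in x+\theta S^0$ define
\[
Q_y=(y')^2Q_0(y),\qquad v=\frac{Dy}{y'},\qquad\sigma=-\frac12\int_0^xv,\qquad p_y=D\sigma+(\sigma')^2.
\]
Thus $v\in\theta S^0$ and $\sigma,p_y\in\theta S^1$. We claim that for each $k\ge0$ there are such a $y$ and a real $E\in\lambda+\theta S^{2\ell-1}$, independent of $x$, with $Q_y\in Q_0+\theta S^0$ and
\begin{equation}\label{eikonal}
f:=Q_y+\frac{V+\e P_R+p_y-E}F\in\theta S^{-k\delta}.
\end{equation}
For $k=0$ take $y=x$ and $E=\lambda$. Given \eqref{eikonal}, apply Lemma \ref{moser} to $Q_y$ and $f$. Put $\widetilde y=y\circ z$ and $\widetilde E=E+Fe$. Then $Q_{\widetilde y}=Q_y-f+e$, so the new error is $(p_{\widetilde y}-p_y)/F$. Since $\widetilde y-y\in\theta S^{-k\delta}$, we have $p_{\widetilde y}-p_y\in\theta S^{1-k\delta}$. The new error therefore lies in $\theta S^{-(k+1)\delta}$, and the claim follows.

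Fix one $k$ with $k\delta\ge2\ell-1$, and the corresponding $y,E,v,\sigma$ and $Q=Q_y$. Then $Ff\in\theta S^0$.

\subsubsection{The amplitudes}
Let $h$ solve $h''=(V-\lambda)h$, and put $u=(y')^{-1/2}h(y)$. Direct differentiation gives
\begin{equation}\label{ode}
u''=-qu,\qquad q=FQ+\varsigma,\qquad\varsigma=-(y')^{1/2}\big((y')^{-1/2}\big)''\in\theta S^0.
\end{equation}
With $\nabla=D-v\partial_x$, it also gives
\begin{equation}\label{nabla}
\nabla u=-\tfrac12v'u,\qquad\nabla(u')=-\tfrac12v''u+\tfrac12v'u'.
\end{equation}
By \eqref{eikonal} and $\sigma'=-v/2$,
\[
\cT:=e^{-\rmi\sigma}(\cK-E)e^{\rmi\sigma}=-\partial_x^2-q-\rmi\nabla+\varrho,\qquad\varrho=Ff+\varsigma+\tfrac\rmi2v'\in\theta S^0.
\]
For any functions $a,b$, \eqref{ode} implies
\begin{equation}\label{module}
(-\partial_x^2-q)(au+bu')=(2qb'+q'b-a'')u-(2a'+b'')u'.
\end{equation}
Together with \eqref{nabla}, this yields
\begin{equation}\label{system}
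\cT(au+bu')=\big(F(2Qb'+Q'b)+T_1a+T_2b\big)u+(-2a'+T_3b)u',
\end{equation}
where
\[
T_1=-\partial_x^2-\rmi\nabla+\varrho+\tfrac\rmi2v',\qquad T_2=2\varsigma\partial_x+\varsigma'+\tfrac\rmi2v'',\qquad T_3=T_1-\rmi v'.
\]
These three operators preserve each class $\theta S^m$ and do not depend on $h$. We now work with the two coefficients in \eqref{system}.

Suppose that $a\in1+\theta S^{-\delta}$, $b\in\theta S^{1-2\ell}$ and $e\in\theta S^0$, with $e$ independent of $x$, satisfy
\[
(\cT-e)(au+bu')=gu,\qquad g\in\theta S^m,\quad m\le0.
\]
This holds with $m=0$ for $(a,b,e)=(1,0,0)$. Put $e_1=[g]$. By Lemma \ref{transport} there is $b_1\in\theta S^{m+1-2\ell}$ with
\[
F(2Qb_1'+Q'b_1)=e_1-g.
\]
Then set
\[
a_1=\frac12\int_0^x\big((T_3-e-e_1)b_1-e_1b\big)\in\theta S^{m-\delta}.
\]
For the triple $(a+a_1,b+b_1,e+e_1)$ the coefficient of $u'$ vanishes. The coefficient of $u$ is
\[
e_1(1-a)+(T_1-e-e_1)a_1+T_2b_1\in\theta S^{m-\delta}.
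\]
So each step gains $\delta$ in the order. As $Q$ is fixed, these steps impose no new condition on $\e_0$ or $X_*$.

We sum the corrections asymptotically. That is, we multiply the $l$-th correction by $1-\chi(X/L_l)$, where $L_l\to\infty$ fast enough. The $L_l$ can be chosen independently of $\e$ and $R$. We obtain $a,b,e$ in the classes above such that both coefficients of $(\cT-e)(au+bu')$ lie in $\theta S^{-N}$ for every $N$.

\subsection{Proof of Lemma \ref{quasi}: Part 2}
For the finitely many $j$ with $X_j<X_*$, take $\psi_j=h_j$ and $E_j=\lambda_j$. For the others take $X=X_j$ and $h=h_j$ in Part 1. With $\chi_j=\chi(x/(AX))$, put
\begin{gather*}
\xi=e^{\rmi\sigma}(au+bu'),\qquad w=\chi_j\xi+(1-\chi_j)h_j,\\
\psi_j=\frac w{\|w\|},\qquad E_j=E+\Re e.
\end{gather*}
Call a function \emph{negligible} if every Schwartz seminorm of each of its derivatives $\partial^\alpha$ is $O(X^{-N})$ for all $N$. By Lemma \ref{spec}(ii), $(1-\chi_j)h_j$ is negligible.

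\subsubsection{Derivatives and localization in energy}
Let $\cY^m$ consist of the functions $e^{\rmi\sigma}(a_0u+b_0u')$, where $a_0\in S^m$ and $b_0\in S^{m-\ell}$ are supported in $|x|\le4AX$. On this interval $\|u\|\le C$ and $\|u'\|\le CX^\ell$. So elements of $\cY^m$ have norm $O(X^m)$. Also $\chi_j\xi\in\cY^0$.

Formulas \eqref{nabla} remain true if $D$ is replaced by any first order derivative $\partial$ in $(\phi,\omega)$, and $v$ by $\partial y/y'$. Since $q\in S^{2\ell}$ and $\sigma\in\theta S^1$, both $\partial$ and $\partial_x$ map $\cY^m$ into $\cY^{m+\ell}$. When $\partial$ acts on $\chi_j\xi$, every term carries a factor $\theta$. Thus
\begin{equation}\label{wbound}
\|\partial^\alpha w\|\le C\theta X^{\ell|\alpha|}\quad(\alpha\ne0),\qquad\|w-h_j\|\le C\theta X^\ell.
\end{equation}
For the second bound, write $h_j(y)-h_j(x)$ as an integral of $h_j'$ and use $\|h_j'\|\le X^\ell$.

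We have $y'=1+O(\e)$, $a=1+O(\e)$ and $\|\chi_jbu'\|=O(\e)$. Changing variables from $x$ to $y$ therefore shows that $\frac12\le\|w\|\le2$. Since $X^\ell\le Cj$, (ii) follows from \eqref{wbound}.

Next,
\[
e^{-\rmi\sigma}(H_0-\lambda)e^{\rmi\sigma}=(-\partial_x^2-q)+(q-FQ_0)+\rmi v\partial_x+\tfrac\rmi2v'+(\sigma')^2.
\]
By \eqref{module} the first term raises the order by at most $\ell$, and $q-FQ_0\in S^{2\ell-1}$. Hence $H_0-\lambda$ maps $\cY^m$ into $\cY^{m+2\ell-1}$. It follows that
\[
|\lambda_i-\lambda_j|^N|\la\partial^\alpha w,h_i\ra|\le\|(H_0-\lambda_j)^N\partial^\alpha w\|\le CX^{\ell|\alpha|}F^N.
\]
If $\lambda_i/\lambda_j\notin[\frac12,2]$, then $F/|\lambda_i-\lambda_j|\le2/\max\{X_i,X_j\}$. This proves (iii).

\subsubsection{The error}
The function $r=(\cK-E-e)w$ equals
\[
\chi_j(\cK-E-e)\xi-[\partial_x^2,\chi_j](\xi-h_j)+(1-\chi_j)(\e P_R+\lambda-E-e)h_j.
\]
Each term is $\e$ times a negligible function. For the first term this follows from Part 1. The other two are supported in $|x|\ge3AX$, where Lemma \ref{spec}(ii) applies to both $h_j(x)$ and $h_j(y)$. In the second, the factor $\e$ comes from $y-x$, $\sigma$, $a-1$ and $b$.

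Put $\widetilde r=r/\|w\|$. Then $(\cK-E_j)\psi_j=\widetilde r+\rmi\zeta\psi_j$, where $\zeta=\Im e+D\log\|w\|$ is real. Since $\Im\la\cK\psi_j,\psi_j\ra=-\frac12D\|\psi_j\|^2=0$, we find
\begin{equation}\label{normalize}
(\cK-E_j)\psi_j=\widetilde r-\rmi\big(\Im\la\widetilde r,\psi_j\ra\big)\psi_j.
\end{equation}
This proves (i).

\subsubsection{The remaining properties}
The function $E+\Re e-\lambda$ belongs to $\theta S^{2\ell-1}$, and $\theta F\le\e X^\mu$. This gives the first bound in (iv). Since $\partial_\lambda=(2\ell F)^{-1}\partial_X$, the $\lambda$-derivative of $\partial^\alpha(E+\Re e-\lambda)$ is $O(\e)$. This gives the second bound when $X_i,X_j\ge X_*$. If $X_j<X_*\le X_i$, the second bound follows from the first, since $X_i^\mu\le C(\lambda_i-\lambda_j)$.

For $R<\infty$ write
\[
(H_0-\lambda)w=(E+e-\lambda-\e P_R)w+\rmi Dw+r.
\]
By \eqref{wbound}, its norm is at most $C(\theta F+\e R^\mu)\le CR^\mu$. Finally, at a given $X$ the construction uses $P_R$ only on $|x|\le6AX$. There $P_R=P$ once $R\ge2AX$. This proves (v).\qed

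\subsection{Proof of Lemma \ref{packet}}
We use a Gaussian wave packet with polynomial corrections, as in \cite{Hag}. Put $U(x,t)=V(x)+\e P(x,\omega t)$, $s=\omega_1t$ and $z=x-s$. On $|z|\le2$, A1 gives
\[
\frac{\partial_xU}{\e s^\mu}=\sin z+O\big(\e^{-1}s^{2\ell-1-\mu}+s^{-1}\big),
\]
and the same bound holds for each derivative of the remainder in $(z,t)$. Under either hypothesis of Theorem \ref{main2}, the remainder is small in $C^1$ for large $t$. So $U(\cdot,t)$ has a nondegenerate local minimum $x_0(t)$ with $|x_0-\omega_1t|\le\frac12$, and all derivatives of $x_0$ are bounded.

Put $\kappa=(\frac12\partial_x^2U(x_0,t))^{1/4}\asymp t^{\mu/4}$. For $k\ge2$, the function $\partial_x^kU(x_0(t),t)$ and all its derivatives are $O(\kappa^4)$. Hence all derivatives of $\kappa$ are $O(\kappa)$.

Consider functions $\kappa^{1/2}v(y,t)$, where $y=\kappa(x-x_0)$. Expand $U$ about $x_0$ to order $L$. On $|x-x_0|\le1$, the operator $-\rmi\partial_t-\partial_x^2+U$ acts on $v$ as
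\[
U(x_0,t)+\kappa^2+\kappa^2\mathcal N+T+O(\kappa^{3-L}|y|^{L+1}).
\]
Here $\mathcal N=-\partial_y^2+y^2-1$ and
\[
T=-\rmi\partial_t-\rmi\frac{\dot\kappa}\kappa\Big(y\partial_y+\frac12\Big)+\rmi\kappa\dot x_0\partial_y+\sum_{k=3}^L\frac{\partial_x^kU(x_0,t)}{k!\,\kappa^k}y^k.
\]
Let $v_0=\pi^{-1/4}e^{-y^2/2}$. Let $\cG^m$ consist of the finite sums $\sum_ka_k(t)y^kv_0$ in which each $a_k$ and all its derivatives are $O(\kappa^m)$. Then $T\cG^m\subset\cG^{m+1}$. Expansion in Hermite functions shows that $\mathcal N$ is invertible on the part of $\cG^m$ orthogonal to $v_0$.

Suppose that $(\kappa^2\mathcal N+T-e)v=f\in\cG^m$, where $m\le1$, $v\in v_0+\cG^{-1}$ and $e(t)v_0\in\cG^1$. This holds with $m=1$ for $v=v_0$ and $e=0$. Put
\[
e_1=\la f,v_0\ra,\qquad v_1=-\kappa^{-2}\mathcal N^{-1}(f-e_1v_0)\in\cG^{m-2}.
\]
The error for $(v+v_1,e+e_1)$ is $e_1(v_0-v)+(T-e-e_1)v_1$, which lies in $\cG^{m-1}$.

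Choose $L$ with $\kappa^{3-L}=O(t^{-2})$, and repeat this step until $\kappa^m=O(t^{-2})$. Put $w=\chi(4(x-x_0))\kappa^{1/2}v$. The cutoff causes an exponentially small error. Thus $\|w\|\to1$ and
\[
\|(-\rmi\partial_t-\partial_x^2+U-E)w\|\le Ct^{-2},\qquad E=U(x_0,t)+\kappa^2+e.
\]
By the computation leading to \eqref{normalize}, the function $g=e^{-\rmi\int^t\Re E}\,w/\|w\|$ has the required properties.\qed

\subsection{Proof of Lemma \ref{integral}}
As in \cite{LW}, we combine turning point estimates with van der Corput's lemma. By reflection it suffices to integrate over $x\ge0$. We may assume that $i\le j$ and that $j$ is large. Put
\[
\kappa=\ell-\tfrac12-\mu>0,\qquad Y=(X_iX_j)^{(\ell-1)/2},\qquad\eta=\min\{\kappa/7,(\ell-1)/8\}.
\]
We prove the bound $C(1+|k|^{-1})Y(X_iX_j)^{-\eta}$. This gives the lemma with $\beta=(\frac{\ell-1}2-\eta)/(\ell+1)$.

\subsubsection{Bounds for the eigenfunctions}
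Let $q_j=\lambda_j-V$ and $F_j=X_j^{2\ell-1}$, and let $t_j\asymp X_j$ be the positive zero of $q_j$. On $[0,t_j]$ we have $q_j\asymp F_j(t_j-x)$ and $|q_j'|+|q_j''|\le CF_j$. So, for $0\le x\le t_j-1$,
\[
\mathcal V_j(x):=\int_0^xq_j^{-1/4}\big|(q_j^{-1/4})''\big|\le CF_j^{-1/2}(t_j-x)^{-1/2}.
\]
On this interval the Liouville--Green theorem \cite[Chapter 6, \S2]{Olv} gives
\begin{equation}\label{LG}
h_j=b_jq_j^{-1/4}\Big(\cos\Big(\int_0^x\sqrt{q_j}+\alpha_j\Big)+O(\mathcal V_j)\Big),\qquad|h_j'|\le C|b_j|q_j^{1/4},
\end{equation}
with real constants $b_j,\alpha_j$. Integrating $h_j^2$ over $[0,t_j/2]$ shows that $|b_j|\le CX_j^{(\ell-1)/2}$.

The derivative of $(h_j')^2+q_jh_j^2$ is $-V'h_j^2$. Hence $\int_{t_j-1}^\infty V'h_j^2\le Cb_j^2F_j^{1/2}$. Together with \eqref{LG}, this shows that the $L^2$ norm of $h_j$ on any unit interval is $O(X_j^{-1/4})$.

\subsubsection{The case $X_j\ge X_i^2$}
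On $[0,t_j/2]$ we have $|h_j|\le CX_j^{-1/2}$. By Lemma \ref{spec}(ii), $\int\la x\ra^\mu|h_i|\le CX_i^{\mu+1/2}$, and the region $x\ge t_j/2$ contributes an amount exponentially small in $X_j$. The integral is therefore at most
\[
CX_i^{\mu+1/2}X_j^{-1/2}\le CYX_j^{-(\ell-1)/4}.
\]

\subsubsection{The case $X_j<X_i^2$}
Now $i$ is large as well. It suffices to prove the bound $C(1+|k|^{-1})YX_i^{-\kappa/2}\log X_i$.

By \eqref{LG}, the interval $[0,X_i^{1/2}]$ contributes $O(YX_i^{(\mu+1)/2-\ell})$. By the bound on unit intervals and \eqref{decay}, the region $x\ge t_i-1$ contributes $O(X_i^\mu(X_iX_j)^{-1/4})=O(YX_i^{-\kappa})$. On the remaining interval, the error terms in \eqref{LG} contribute $O(YX_i^\mu F_i^{-1}\log X_i)$. All three bounds are sufficient.

The main terms are $O(Y)$ times integrals of the form
\[
\int_{X_i^{1/2}}^{t_i-1}\la x\ra^\mu(q_iq_j)^{-1/4}e^{\rmi\Theta}dx,\qquad\Theta'=k\pm g,
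\]
where $g=\sqrt{q_j}+\sqrt{q_i}$ or $g=\sqrt{q_j}-\sqrt{q_i}$. In both cases $g$ is nonnegative and monotone, and
\[
|g'|=\tfrac12a^2g,\qquad a:=(V')^{1/2}(q_iq_j)^{-1/4}\le C.
\]
The amplitude $\la x\ra^\mu(q_iq_j)^{-1/4}$ is increasing, and it is at most $Cx^{-\kappa}a\le CX_i^{-\kappa/2}a$.

Cut the interval into $O(\log X_i)$ pieces on which $x$ and $t_i-x$ vary by at most a factor $2$. On each piece $a$ is comparable to a constant $a_0$. Where $g\le|k|/2$, the function $\Theta'$ is monotone and $|\Theta'|\ge|k|/2$. Where $g\ge|k|/2$, we have $|\Theta''|\ge c|k|a_0^2$.

For a monotone amplitude, van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste} bounds the integral by the supremum of the amplitude times $C/\min|\Theta'|$ in the first situation, and times $C/\min|\Theta''|^{1/2}$ in the second. Each piece thus contributes at most $CX_i^{-\kappa/2}(|k|^{-1}+|k|^{-1/2})$. Summing over the pieces completes the proof.\qed

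\section{Appendix}
The following facts are classical. We prove them because A1 is weaker than the usual hypotheses.

\begin{lemma}\label{spec}
Assume A1, and let $A$ be as in Section 3.1.
\begin{itemize}
\item[(i)] $\lambda_j\asymp j^\iota$ and $|\lambda_i-\lambda_j|\ge c|i^\iota-j^\iota|$.
\item[(ii)] $|h_j^{(k)}(x)|\le C_ke^{-|x|/4}$ for $|x|\ge2AX_j$, uniformly in $j$.
\item[(iii)] $\bigcap_s\cH^s=\cS$, and the norms $\|\cdot\|_s$ define the Schwartz topology.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $V-\lambda\ge1$ on $[x_1,\infty)$, and that $u$ is an $L^2$ solution of $u''=(V-\lambda)u$ there. The comparison principle gives
\begin{equation}\label{decay}
|u(x+t)|\le e^{-t}|u(x)|\qquad(x\ge x_1,\ t\ge0).
\end{equation}
For $h_j$ take $x_1=AX_j$. Monotonicity and normalization give $|h_j(x_1+1)|\le1$. So $|h_j(x)|\le e^{1-x/2}$ for $x\ge2AX_j$. The derivatives are estimated from the equation and from $h_j'=-\int_x^\infty h_j''$. The negative half-line is treated in the same way. This proves (ii).

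By (ii), the bound $\|h_j'\|^2\le\lambda_j$ and the equation, each Schwartz seminorm of $h_j$ grows at most polynomially in $\lambda_j$. Also $H_0$ is continuous on $\cS$. So (iii) follows once $\lambda_j\asymp j^\iota$ is known. That estimate follows from the min-max principle and Weyl's law for $-\partial_x^2+|x|^{2\ell}$, since $V\asymp1+|x|^{2\ell}$.

It remains to prove $\lambda_{j+1}-\lambda_j\ge cX_j^{\ell-1}$. The eigenvalues are simple, so we may assume that $j$ is large and that $\lambda_{j+1}\le2\lambda_j$. Put $k=\sqrt{\lambda_j}$. For $\lambda\in[\lambda_j,\lambda_{j+1}]$, let $u_\pm$ be the real solutions in $L^2(\R_\pm)$, normalized by $u_\pm(0)=\sin\vartheta_\pm$ and $u_\pm'(0)=k\cos\vartheta_\pm$. Green's identity gives $k\,\partial_\lambda\vartheta_\pm=\mp\int_{\R_\pm}u_\pm^2$. The eigenvalues are the points where $\vartheta_--\vartheta_+\in\pi\Z$. Therefore
\begin{equation}\label{prufer}
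\pi k=\int_{\lambda_j}^{\lambda_{j+1}}\Big(\int_{\R_-}u_-^2+\int_{\R_+}u_+^2\Big)d\lambda.
\end{equation}

The function $\mathcal E=(u_+')^2+(\lambda-V)u_+^2$ satisfies $\mathcal E'=-V'u_+^2$ and tends to zero at infinity. It decreases beyond a fixed point, and up to that point $|\mathcal E'|\le C\mathcal E$. Hence $\mathcal E\le C\lambda$ on $\R_+$. Choose $c_0$ so that $V\le\lambda/2$ on $[0,c_0X_j]$. On that interval $u_+^2\le C$, while
\[
X_j^{2\ell-1}\int_{c_0X_j}^\infty u_+^2\le C\mathcal E(c_0X_j)\le C\lambda.
\]
So $\int_{\R_+}u_+^2\le CX_j$, and the same holds for $u_-$. Now \eqref{prufer} gives $\lambda_{j+1}-\lambda_j\ge ck/X_j\asymp j^{\iota-1}$. Summing these gaps proves (i).
\end{proof}

\end{document}
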